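# Continuum many bi-Lipschitz classes of homogeneous Delone sets, and a dichotomy for minimal hulls

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A *Delone set* is a uniformly discrete, relatively dense subset of $\mathbb R^d$. Two Delone sets are *equivalent* if there is a bi-Lipschitz (BL) bijection between them. A set equivalent to $\mathbb Z^d$ is *rectifiable*. A Delone set is *repetitive* if, for every $r$, every sufficiently large ball contains a translate of each of its patches of radius $r$.

The *hull* of a Delone set is the closure of its translates in the Chabauty–Fell topology. A *minimal space* is a nonempty compact space of Delone sets that is the hull of each of its members. The hull of a repetitive set is minimal. See [SS2] for a recent survey.

**Previous results.** Let $d\ge2$.

- Burago and Kleiner [BK] and McMullen [Mc] found non-rectifiable Delone sets.
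- Magazinov [Ma] proved that there are continuum many equivalence classes. His sets contain arbitrarily large patches of $\mathbb Z^d$, and he distinguishes them by the positions of sparse defects.
- Cortez and Navas [CN] constructed repetitive non-rectifiable sets, and Haynes [H] constructed a non-rectifiable planar cut-and-project set. Stronger forms of non-rectifiability appear in [DK, BD].
- For the finer relation of bounded displacement, Smilansky and Solomon [SS1] proved a dichotomy (see also [FGS]). In a minimal space, either every set is equivalent to a lattice, or continuum many classes occur. They asked whether the same holds for BL equivalence [SS1, §1].

**New results.** Call $\Lambda$ *homogeneous* if there is an $L$ such that, for all $x,y\in\Lambda$, some $L$-BL bijection $\Lambda\to\Lambda$ takes $x$ to $y$. This property is invariant under equivalence. We show that Magazinov's theorem already holds among homogeneous sets, where no position can be distinguished from any other.

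**Theorem A.** *For every $d\ge2$ there are continuum many pairwise non-equivalent Delone sets $\Lambda\subset\mathbb Z^d$, each of which is repetitive, homogeneous and non-rectifiable.*

We also determine exactly when his theorem holds inside a single minimal space.

**Theorem B.** *Every minimal space $X$ of Delone sets in $\mathbb R^d$ satisfies exactly one of the following.*

1. *All members of $X$ are homogeneous and are equivalent to each other.*
2. *No member of $X$ is homogeneous, every equivalence class is meagre in $X$, and $X$ contains a Cantor set of pairwise non-equivalent sets.*

*For every $d\ge2$, case 2 occurs for the hull of a repetitive subset of $\mathbb Z^d$.*

Together these settle the question of Smilansky and Solomon.

**Corollary.** *The number of BL classes in a minimal space is $1$ or $2^{\aleph_0}$. However, the full BL analogue of the Smilansky–Solomon theorem fails for every $d\ge2$: there are continuum many non-rectifiable classes, each containing an entire minimal space.*

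To my knowledge, not even one homogeneous non-rectifiable Delone set was previously known.

**Method.** The dichotomy is a short Baire category argument, and the main work is Theorem A. As in [BK], we obstruct BL maps by making a density oscillate along many segments at many scales. The difficulty is to retain a transitive family of symmetries with bounded distortion. We first reduce the symmetries to finitely many local maps (§4). We then copy each oscillation along the orbits of these maps, with slowly decreasing amplitude (§5). Each new scale then adds arbitrarily little distortion (§6).

## 2. Notation and standard tools

Unless stated otherwise, $C$ and the constants in $O(\cdot)$ depend only on $d$. Matrices carry the operator norm. "Periodic" means $\mathbb Z^d$-periodic.

A *density* is a smooth function $\sigma:\mathbb R^d\to[\frac12,2]$. Diffeomorphisms are smooth and orientation preserving. We write $\varphi^*\sigma=(\sigma\circ\varphi)\det D\varphi$, and say that $\varphi$ *preserves* $\sigma$ if $\varphi^*\sigma=\sigma$. A smooth self-map of $\mathbb R^d$ with $\|D\varphi-\mathrm{Id}\|\le\frac12$ is a $2$-BL diffeomorphism.

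We identify a density with the measure $\sigma\,dx$, and a discrete set with its counting measure. Write $\mu\approx_t\nu$ if
$$\mu(E)\le\nu(E^{+t})\quad\text{and}\quad\nu(E)\le\mu(E^{+t})$$
for all compact $E$, where $E^{+t}$ is the closed $t$-neighbourhood. The parameters add under chaining. The relation passes to vague limits with convergent parameters, and $\approx_0$ is equality.

**(T1) Divergence.** Let $Q=(-3,3)^d$. There is a linear operator $\mathcal T$, bounded in every $C^j$ norm, that takes each $e\in C_c^\infty(Q)$ of integral zero to a field in $C_c^\infty(Q;\mathbb R^d)$ with $\operatorname{div}\mathcal Te=e$.

Indeed, fix $\vartheta\in C_c^\infty(-3,3)$ of integral one. Put $e_i=\vartheta(x_1)\cdots\vartheta(x_i)\int e\,dx_1\cdots dx_i$, so that $e_0=e$ and $e_d=0$. Take $(\mathcal Te)_i=\int_{-\infty}^{x_i}(e_{i-1}-e_i)\,dx_i$.

**(T2) Moser's flow [Mo].** Suppose $\rho_1-\rho_0=\operatorname{div}V$, the functions $\rho_t=(1-t)\rho_0+t\rho_1$ are smooth and positive, and $X_t=-V/\rho_t$ is smooth and bounded. By the continuity equation, the time-one map $\psi$ of $X_t$ satisfies $\psi^*\rho_1=\rho_0$.

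**(T3) Discretization** (compare [Mc]). Given a density $\sigma$, cut each column $\mathbb R\times(z+[0,1)^{d-1})$, $z\in\mathbb Z^{d-1}$, into half-open boxes of $\sigma$-mass one, with a cut at $x_1=0$. In each box choose the first point of $\frac12\mathbb Z\times\{z\}$. This gives a Delone set $\Lambda(\sigma)\subset\frac12\mathbb Z^d$ with uniform constants. It satisfies $\Lambda(\sigma)\approx_C\sigma$, and $\Lambda(1)=\mathbb Z^d$.

If a $2$-BL diffeomorphism $\varphi$ preserves $\sigma$, then there is a bijection $F$ of $\Lambda(\sigma)$ with $|F-\varphi|\le C$. To see this, join a box $\Pi$ to a box $\Pi'$ when $\varphi(\Pi)$ meets $\Pi'$. This bipartite graph is locally finite, and comparing masses gives Hall's condition on both sides. So it has a perfect matching.

**(T4) Blow-downs** (compare [BK]). For a map $F$ on a Delone set, let $\bar F(x)$ be its value at a point nearest to $x$. Let $F_k:\Lambda\to\Lambda'$ be $L$-BL bijections, let $x_k\in\mathbb R^d$, and let $s_k\to\infty$. By the Arzelà–Ascoli argument, along a subsequence the maps
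$$x\mapsto\big(\bar F_k(x_k+s_kx)-\bar F_k(x_k)\big)/s_k$$
converge locally uniformly to an $L$-BL homeomorphism $G$ of $\mathbb R^d$. We may assume that the counting measures of $(\Lambda-x_k)/s_k$ and $(\Lambda'-\bar F_k(x_k))/s_k$, multiplied by $s_k^{-d}$, converge vaguely to measures $\mu$ and $\mu'$. Then $G_*\mu=\mu'$.

Finally, transposing two points at bounded distance in a uniformly discrete set is a BL map with bounded constant. To prove homogeneity it therefore suffices to send $x$ within a uniformly bounded distance of $y$.

## 3. The dichotomy

Let $X$ be the hull of a Delone set. Its members have common Delone constants. Let $E_n\subset X\times X$ consist of the pairs admitting an $n$-BL bijection $F$ with $|x|,|F(x)|\le n$ for some $x$. Equivalence on $X$ is the relation $\bigcup_nE_n$. Each $E_n$ is closed, by a diagonal argument applied to the bijections and their inverses.

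If $\Lambda$ is homogeneous, then a single $E_n$ contains all the pairs $(\Lambda,\Lambda-t)$. Since $E_n$ is closed,
$$\text{every set in the hull of a homogeneous set }\Lambda\text{ is equivalent to }\Lambda.\tag{1}$$

Now let $X$ be minimal, and suppose that the class of some $\Gamma\in X$ is non-meagre. Then some section $\{\Lambda:(\Lambda,\Gamma)\in E_n\}$ has nonempty interior. Finitely many translates of this interior cover $X$, so $X\times\{\Gamma\}\subset E_m$ for some $m$. In particular, all members of $X$ are equivalent.

Given $\Lambda\in X$ and $x,y\in\Lambda$, compose the resulting bijections $\Lambda-x\to\Gamma\to\Lambda-y$. This gives an $m^2$-BL bijection of $\Lambda$ taking $x$ within a bounded distance of $y$. So case 1 holds.

Otherwise every class is meagre. By (1), no member of $X$ is homogeneous. Each $E_n$ has empty interior, so the equivalence relation is meagre in $X\times X$. Mycielski's theorem [K, Theorem 19.1] says that a meagre relation on a nonempty perfect Polish space admits a Cantor set of pairwise unrelated points. So case 2 holds.

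An example of case 2 is given in §8. From now on $d\ge2$.

## 4. Reduction to finitely many local maps

Consider a family of pairs $(\sigma,\Phi)$, where $\Phi$ is a diffeomorphism of $\mathbb R^d$ preserving the density $\sigma$. Call it an *FLC family* (finite local complexity) if only finitely many restrictions
$$\big(\sigma(z+\cdot),\Phi(z+\cdot)\big)\big|_{[0,1]^d},\qquad z\in\mathbb Z^d,$$
occur in the whole family, up to adding integer vectors to the second entry. The same is then true for any bounded box in place of $[0,1]^d$. In particular, the derivatives of $\sigma$ and $D\Phi$ of each order are bounded uniformly over the family.

**Lemma 1.** *For every small $\eta>0$ there are $\delta\in(0,\eta]$ and an FLC family $\mathcal F$ with the following property. Every density $\sigma$ with $|\sigma-1|\le\frac1{10}$ and $|\nabla\sigma|\le\delta$ has an associated density $\hat\sigma$ such that:*

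- *$\|\hat\sigma-\sigma\|_{C^1}\le\eta$ and $\hat\sigma\approx_2\sigma$;*
- *whenever $\varphi$ preserves $\sigma$, $\|D\varphi-\mathrm{Id}\|\le\frac14$ and $\|D^2\varphi\|\le\delta$, there is a $\Phi$ with $(\hat\sigma,\Phi)\in\mathcal F$ and $\|\Phi-\varphi\|_{C^1}\le\eta$.*

*Proof.* Take a large integer $q$ and put $\delta=1/q$. Apply (T3) at scale $1/q$. We obtain a set $P\subset(2q)^{-1}\mathbb Z^d$, depending only on $\sigma$, whose boxes have mass $q^{-d}$ and diameter $O(1/q)$. We also obtain a bijection $F:P\to P$ with $F=\varphi+O(1/q)$.

Let $\kappa$ be a smooth even probability density supported in the unit ball. Let $[\,\cdot\,]$ denote coordinatewise rounding down to $q^{-1}\mathbb Z^d$. Define
$$\hat\sigma(x)=q^{-d}\sum_{p\in P}\kappa(x-p),\qquad\varphi_q(x)=[\varphi([x])],\qquad\Psi=\kappa*\varphi_q.$$
For $h$ supported in $Q$, comparison with the integral over each box gives
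$$q^{-d}\sum_{p\in P}h(x-p)=\sigma(x)\int h+O(\|h\|_{C^1}/q).\tag{2}$$
Hence $\|\hat\sigma-\sigma\|_{C^1}=O(1/q)$. Mass has moved a distance at most $1+O(1/q)$, so $\hat\sigma\approx_2\sigma$.

Fix $x_0$. Let $L_0$ be the affine Taylor polynomial of $\varphi$ at $x_0$, and let $A$ be its linear part. On any ball about $x_0$ of radius $O(1)$, both $\varphi_q$ and $F$ equal $L_0+O(1/q)$. Since $\kappa*L_0=L_0$, we have $\Psi=L_0+O(1/q)$ in $C^2$ on such balls. As $x_0$ is arbitrary, $\Psi$ is a diffeomorphism with $\|\Psi-\varphi\|_{C^1}=O(1/q)$.

For $p\in P$ put
$$e_p(u)=\kappa\big(\Psi(p+u)-F(p)\big)\det D\Psi(p+u)-\kappa(u).$$
This function is supported in $Q$ and has integral zero. Since $F$ is a bijection,
$$\Psi^*\hat\sigma-\hat\sigma=\operatorname{div}V,\qquad V(x)=q^{-d}\sum_p(\mathcal Te_p)(x-p).$$
For $|p-x_0|=O(1)$ we have $e_p=e+O(1/q)$ in $C^1$, where $e(u)=\kappa(Au)\det A-\kappa(u)$. Since $e$ is even, $\int\mathcal Te=-\int u\,e(u)\,du=0$. Also $\int D\mathcal Te=0$. By (2), both $V(x_0)$ and $DV(x_0)$ are $O(1/q)$.

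Now (T2) gives a diffeomorphism $\psi=\mathrm{id}+O(1/q)$ in $C^1$ such that $\Phi=\Psi\circ\psi$ preserves $\hat\sigma$. For large $q$ all the stated estimates hold.

On $z+[0,1]^d$, the pair $(\hat\sigma,\Phi)$ is determined by $P$, $F$ and $\varphi_q$ on a neighbourhood of bounded size. The rule commutes with integer translations of source and target. For fixed $q$, these discrete data have finitely many possibilities up to such translations. Hence all the pairs so obtained form an FLC family. ∎

## 5. Almost invariant waves

A *periodic family* of segments is a $\mathbb Z^d$-invariant family that is finite modulo $\mathbb Z^d$. We write $|J|$ for the length of a segment $J$, and $x_J$ for its midpoint.

A family $\mathcal C$ *$\eta$-covers* a segment $I$ if there is a segment $I'$, with endpoints within $\eta|I|$ of those of $I$, that contains disjoint members of $\mathcal C$ of total length at least $|I'|/(28\sqrt d)$.

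**Lemma 2.** *There is a constant $C_*=C_*(d)\ge1$ with the following property. Suppose we are given:*

- *an FLC family in which $|\sigma-1|\le\frac15$ and $\|D\Phi-\mathrm{Id}\|\le\frac12$;*
- *a continuous function $b(x,s)$, periodic in $x$, such that $b_\sigma(x):=b(x,\sigma(x))$ satisfies $|b_\sigma|\le\frac14$ throughout the family;*
- *a bounded smooth function $g:\mathbb R\to\mathbb R$ with bounded derivatives, with $|g''|\le1$ and $\beta:=\sup|g'g'''|\le1$;*
- *a periodic family $\mathcal C_0$ of segments of length at most $\frac14$;*
- *a mode, either "parallel" or "orthogonal", and a number $\eta\in(0,\frac14)$.*

*Then there are $r\in(0,\eta)$, $\lambda>1/\eta$, a smooth periodic function $f$, a periodic family $\mathcal C$ of segments of length $r$, and an assignment $(\sigma,\Phi)\mapsto(\sigma',\Phi')$ into an FLC family, with $\sigma'$ depending only on $\sigma$, such that the following hold.*

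**(a)** *The family $\mathcal C$ $\eta$-covers every member of $\mathcal C_0$. Each $J\in\mathcal C$ lies within distance $\eta$ of a member of $\mathcal C_0$, and*
$$f(x)=g''\big(\lambda\,\nu_J\cdot(x-x_J)/r\big)\quad\text{on }B(x_J,r),$$
*where the unit vector $\nu_J$ is parallel or orthogonal to $J$ according to the mode. Everywhere, $\min(0,\inf g'')-\eta\le f\le1+\eta$.*

**(b)** *We have $|\sigma'-\sigma(1+b_\sigma f)|\le\eta$. Moreover $\sigma'=H^*\sigma$ for a diffeomorphism $H$ with*
$$|H-\mathrm{id}|\le\eta,\qquad\|DH-\mathrm{Id}\|\le C_*\sup|b_\sigma|+\eta,$$
*and $D^2H$ is bounded independently of $\sigma$.*

**(c)** *We have $|\Phi'-\Phi|\le\eta$ and $|f\circ\Phi'-f|\le C_*\beta+\eta$. Pointwise,*
$$\|D\Phi'-D\Phi\|\le C_*\,|b_\sigma\circ\Phi-b_\sigma|\,(|f|+\beta)+\eta.$$

*Proof.* We choose a large integer $N$, then a large $\lambda$, then a small $r$. In Steps 3 and 4, $o(1)$ denotes errors that can be made arbitrarily small by choices in this order, uniformly in space and over the family.

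**Step 1: generic segments.** Restrict the maps $\Phi$ to the open balls of radius $\frac14$ centred on $(4d)^{-1}\mathbb Z^d$, and project to the torus $\mathbb R^d/\mathbb Z^d$. By FLC, this gives finitely many diffeomorphisms between open subsets of the torus. A *word* is a composition of these maps and their inverses, on its natural open domain. The empty word is the identity.

For each $I\in\mathcal C_0$ modulo $\mathbb Z^d$, choose a segment $I'$ by perturbing the endpoints independently and uniformly in balls of radius $\eta|I|$. Let $\Sigma$ be the union of the segments $I'$ in the torus. We claim that, almost surely, almost every $x\in\Sigma$ with respect to length lies on only one $I'$ and satisfies
$$\text{for every word }\gamma\text{ defined at }x:\qquad\gamma x\in\Sigma\ \Longrightarrow\ \gamma x=x\text{ and }D\gamma(x)=\mathrm{Id}.\tag{3}$$

Fix $\gamma$, and let $x$ be the point of $I'$ with a fixed affine parameter. The joint law of $x$ and the difference of the endpoints of $I'$ is absolutely continuous. The following events have probability zero.

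- $\gamma x$ lies on another segment. That segment is independent of $x$, and $d\ge2$.
- $\gamma x\in I'\setminus\{x\}$. Given $x$, this leaves only countably many directions for $I'$.
- $\gamma x=x$ and $D\gamma(x)\ne\mathrm{Id}$. Such points lie in countably many hypersurfaces.

There are countably many words, so Fubini's theorem proves the claim. Fix such segments, and for each of them fix a unit vector $\nu$ in the required mode.

Partition the points satisfying the claim according to which words of length at most $2N$ are defined there, and which of these words fix the point. This is a finite Borel partition. Choose a compact subset of each part so that their union $K$ avoids the endpoints and contains at least half the length of every $I'$. For words of length at most $2N$, both "being defined at $x$" and "fixing $x$" are then locally constant on $K$.

**Step 2: disjoint cells.** Choose a maximal $7\sqrt d\,r$-separated subset of $K$, and call its points *roots*. Let $\mathcal C$ consist of the subsegments of the segments $I'$ that have length $r$ and are centred at roots, lifted to $\mathbb R^d$. The compact sets $K\cap I'$ are disjoint, so for small $r$ each $I'$ contains at least $|I'|/(28\sqrt d\,r)$ roots. This proves the covering assertion.

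Let $Y$ be the set of points $y=\gamma x$, where $x$ is a root and $\gamma$ has length at most $N$. By (3), the root $x$ and the matrix $A_y=D\gamma(x)$ depend only on $y$, even if longer words are allowed. These matrices lie in a compact subset of $GL_d(\mathbb R)$ that is independent of $r$. Let $n(y)$ be the least length of such a word, and put
$$w_y=1-n(y)/N,\qquad Q_y=y+rA_yQ.$$

We claim that the cells $Q_y$ are pairwise disjoint for small $r$. Otherwise, along a sequence $r\to0$, cells meet at distinct centres $y=\gamma x$ and $y'=\gamma'x'$. We may assume that $\gamma,\gamma'$ are fixed and that $x,x'$ converge in $K$. By the choice of $K$, the words are defined at the respective limits, and their values there agree. By (3), the two limits coincide and are fixed by $\gamma^{-1}\gamma'$.

By the choice of $K$ again, $\gamma^{-1}\gamma'$ fixes $x'$ for small $r$. Thus $y'=\gamma x'$, $A_{y'}=D\gamma(x')$ and $x'\ne x$. Consequently
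$$A_y^{-1}(y'-y)=x'-x+o(|x'-x|),\qquad A_y^{-1}A_{y'}\to\mathrm{Id}.$$
Since the cells meet, $|x'-x|\le(6\sqrt d+o(1))r$. This contradicts the separation of the roots.

Lift everything periodically to $\mathbb R^d$. For a given $\Phi$, call $y\in Y$ *active* if $y'=\Phi(y)$ also belongs to $Y$. In that case $y$ and $y'$ have the same root, and
$$A_{y'}=D\Phi(y)A_y,\qquad|w_{y'}-w_y|\le1/N.\tag{4}$$
Every point of positive weight is active, and is also the image of an active point.

**Step 3: the wave.** Fix a smooth function $0\le a\le1$, supported in $(-2,2)^d$ and equal to $1$ on the unit ball. Put
$$p_\nu(u)=\lambda^{-2}\partial_\nu^2\big(a(u)g(\lambda\nu\cdot u)\big)=a(u)g''(\lambda\nu\cdot u)+o(1).$$
This function has integral zero. On $Q_y$, using the vector $\nu$ of the root of $y$, define
$$f(y+rA_yu)=w_y\,p_\nu(u),\qquad\sigma'=\sigma+\sigma(y)b_\sigma(y)f.$$
Outside the cells put $f=0$ and $\sigma'=\sigma$. This gives (a) and the first assertion of (b).

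We next write the wave as the divergence of a field whose leading estimates do not depend on the distortion of $A=A_y$. Use the coordinate $\xi=(x-y)/r$, and set
$$p(\xi)=p_\nu(A^{-1}\xi),\quad\tilde a(\xi)=a(A^{-1}\xi),\quad v=A\nu,\quad n=A^{-T}\nu,\quad m=n/|n|^2.$$
Then $v\cdot n=m\cdot n=1$. Also $p=\partial_v^2h$, where $h=\lambda^{-2}\tilde a\,g(\lambda n\cdot\xi)$. The field
$$W=m\,\partial_vh+v\,\partial_{v-m}h$$
is compactly supported in $AQ$ and has divergence $p$.

Since $(v-m)\cdot n=0$, the derivative $\partial_{v-m}$ acts only on $\tilde a$. Therefore, with constants that may depend on the data and on $N$, but not on $\lambda$ or $r$,
$$W=\lambda^{-1}\tilde a\,g'\,m+O(\lambda^{-2}),\qquad DW=p\;m\otimes n+O(\lambda^{-1}),\qquad\nabla p=\lambda\tilde a\,g'''\,n+O(1).$$
Here the derivatives of $g$ are evaluated at $\lambda n\cdot\xi$. As $|m||n|=1$, we obtain
$$\|DW\|\le|p|+o(1),\qquad|W|\,|\nabla p|\le\beta+o(1).\tag{5}$$

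**Step 4: correcting the maps.** For small $r$, the preimage under $\Phi$ of $\operatorname{supp}f\cap Q_{y'}$ is compactly contained in the corresponding active cell $Q_y$, by (4). So outside the active cells we have $f=f\circ\Phi=0$ and $\Phi^*\sigma'=\sigma'$.

Fix an active $y$, and put
$$s=\sigma(y),\qquad c=w_yb_\sigma(y),\qquad\Delta=w_{y'}b_\sigma(y')-c.$$
Use (4), the identity $\Phi^*\sigma=\sigma$, and its special case $\sigma(y')\det D\Phi(y)=s$. In the coordinate $\xi$ they give
$$\sigma'=\sigma(y+r\xi)+sc\,p,\qquad\Phi^*\sigma'=\sigma'+s\Delta\,p+e.$$
The error $e$ is compactly supported in $AQ$. It has integral zero, because pullback preserves integrals. For fixed $N$ and $\lambda$, it tends to zero in $C^1$ as $r\to0$, uniformly over the family.

Apply (T2) with $\rho_0=\sigma'$, $\rho_1=\Phi^*\sigma'$ and
$$V(\xi)=s\Delta\,W(\xi)+A\,\mathcal T(e\circ A)(A^{-1}\xi).$$
We have $\rho_t\ge\frac12$ and $|\nabla\rho_t|\le|\nabla p|+o(1)$. By (5),
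$$\|DX_t\|\le C|\Delta|(|p|+\beta)+o(1),\qquad|X_t|\,|\nabla p|\le C\beta+o(1).$$
The second inequality shows that $p$ changes by at most $C\beta+o(1)$ along each trajectory. The first, with Gronwall's inequality, then gives
$$\|D\psi-\mathrm{Id}\|\le C|\Delta|(|p|+\beta)+o(1),\qquad|p\circ\psi-p|\le C\beta+o(1).\tag{6}$$
Here $C$ is absolute, since $|\Delta|\le\frac12$, $|p|\le2$ and $\beta\le1$.

Do this in every active cell, extend $\psi$ by the identity, and put $\Phi'=\Phi\circ\psi$. Then $\Phi'$ preserves $\sigma'$. Since the cells have diameter $o(1)$, we have $\Phi'=\Phi+o(1)$ and $D\Phi'=D\Phi\,D\psi+o(1)$. Throughout $Q_y$,
$$|\Delta|\le w_y|b_\sigma\circ\Phi-b_\sigma|+o(1),\qquad f=w_yp,\qquad f\circ\Phi'=w_{y'}\,p\circ\psi+o(1).$$
Together with (4) and (6), these prove (c).

To obtain $H$, use the same flow in every cell with $\rho_0=\sigma'$ and $\rho_1=\sigma$, so that $\Delta=-c$ and $e=0$. Estimate (6) bounds $DH-\mathrm{Id}$. Once $N,\lambda,r$ are fixed, the vector fields have uniform $C^2$ bounds. This completes (b).

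Finally, $(\sigma',\Phi')$ on a unit cube is determined by the periodic data and by $(\sigma,\Phi)$ on a bounded neighbourhood; recall that $\sigma(y')=\sigma(y)/\det D\Phi(y)$. The rule commutes with integer translations of source and target. Hence the new family is FLC. ∎

## 6. Adding one scale

For a matrix $A$ with positive determinant, put
$$\omega(A)=\|A-\mathrm{Id}\|+4C_*|\log\det A|.$$
This function is Lipschitz on $\{\|A-\mathrm{Id}\|\le\frac12\}$. Fix a small $\varepsilon=\varepsilon(d)\le\frac1{100}$, to be specified in the next proof.

Call a density $\sigma$ *$(t,M)$-good* if $|\sigma-1|\le\varepsilon+t$, $|\nabla\sigma|\le M$, and for all $x,y\in\mathbb R^d$ there is a diffeomorphism $\varphi$ preserving $\sigma$ such that:

- $\varphi(x)=y$, and $D\varphi(x)$ is a scalar matrix;
- $\omega(D\varphi)\le\frac1{10}+t$ and $\|D^2\varphi\|\le M$ everywhere.

The constant density $1$ is $(0,0)$-good. If $\sigma$ is $(t,M)$-good, then $\sigma(\cdot/m)$ is $(t,M/m)$-good.

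**Proposition 3.** *For every $\tau\in(0,\varepsilon]$ there are numbers $0<\delta\le1\le M$, periodic families $\mathcal C_1,\mathcal C_2$ of segments with respective lengths $1\ge r_1\ge r_2$, and $\ell\in(0,\tau r_2]$, with the following properties.*

1. *$\mathcal C_1$ $\tau$-covers every segment with length in $[\frac18,\frac14]$, and $\mathcal C_2$ $\tau$-covers every member of $\mathcal C_1$.*
2. *For every $t\in[0,\varepsilon]$ and every $(t,\delta)$-good $\sigma$, there is a $(t+\tau,M)$-good density $\rho\approx_3\sigma$ such that, for each $J\in\mathcal C_2$ with unit direction $v_J$,*
$$\Big|\rho(x)-1-\frac\varepsilon2\cos\frac{v_J\cdot(x-x_J)}\ell\Big|\le\tau\quad\text{on }B(x_J,r_2).\tag{7}$$

*Proof.* Let $\eta$ be a sufficiently small multiple of $\tau$, and take $\delta$ from Lemma 1. Apply that lemma simultaneously to all pairs $(\sigma,\varphi)$ that satisfy its hypotheses and also $|\sigma-1|\le2\varepsilon$ and $\omega(D\varphi)\le\frac15$. We obtain an FLC family of pairs $(\sigma_0,\Phi_0)$ with
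$$|\sigma_0-\sigma|\le\eta,\qquad|\nabla\sigma_0|\le2\eta,\qquad\omega(D\Phi_0)\le\omega(D\varphi)+O(\eta).$$
We apply Lemma 2 twice to the whole family. The resulting constants and segments therefore do not depend on $t$ or $\sigma$.

**Step 1: resetting the density to $1$ near segments.** This prevents the oscillations at different scales from making the density unbounded.

Choose a smooth, even, compactly supported function $0\le P_0\le1$, equal to $1$ near $0$, with $|uP_0'(u)|\le\eta/2$. A slowly varying cutoff of $\log|u|$ will do. Define $g$ by
$$g''(u)=P_0(u)-\eta P_0(\eta u),\qquad g(0)=g'(0)=0.$$
Then $g'$ has compact support, $-\eta\le g''\le1$, and $|g'(u)|\le|u|$. Hence $\beta\le\eta$.

Let $\mathcal C_0$ be a periodic family of segments with lengths in $[\frac18,\frac14]$ that approximates every such segment to within $\eta$ at the endpoints. Apply Lemma 2 in the orthogonal mode with $b(x,s)=1/s-1$. Call the output $f_1$, $\mathcal C_1$, $H_1$, $(\sigma_1,\Phi_1)$. Then $f_1=1-\eta$ on the members of $\mathcal C_1$, and
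$$-2\eta\le f_1\le1+\eta,\qquad f_1\circ\Phi_1=f_1+O(\eta),\qquad\sigma_1=(1-f_1)\sigma_0+f_1+O(\eta).\tag{8}$$

Fix a point $x$, and let $\theta\in[0,1]$ be nearest to $f_1(x)$. Put
$$s=\sigma_0(x),\qquad s'=\sigma_0(\Phi_0x),\qquad j=|\log(s/s')|=|\log\det D\Phi_0(x)|.$$
Since $|1/s-1/s'|\le2j$, Lemma 2(c) gives
$$\|D\Phi_1(x)-D\Phi_0(x)\|\le2C_*\theta j+O(\eta).$$
On the other hand, $\Phi_1$ preserves $\sigma_1$ and $\sigma_0(\Phi_1x)=s'+O(\eta)$. So (8) gives
$$|\log\det D\Phi_1(x)|=\Big|\log\frac{(1-\theta)s+\theta}{(1-\theta)s'+\theta}\Big|+O(\eta)\le\Big(1-\frac\theta2\Big)j+O(\eta).$$
The last inequality holds because the derivative of $\log((1-\theta)s+\theta)$ with respect to $\log s$ is $1-\theta/((1-\theta)s+\theta)$, which lies in $[0,1-\theta/2]$.

The decrease in the determinant term of $\omega$ thus compensates for the increase in the other term:
$$\omega(D\Phi_1)\le\omega(D\Phi_0)+O(\eta).$$

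**Step 2: inserting the oscillation.** Apply Lemma 2 to the pairs $(\sigma_1,\Phi_1)$ and the segments $\mathcal C_1$, in the parallel mode, with
$$g=-\cos,\qquad b(x,s)=\tfrac\varepsilon2f_1(x).$$
Use an accuracy $\eta'\le\min(\eta,r_1)$ so small that $f_1\ge1-2\eta$ within distance $2\eta'$ of the members of $\mathcal C_1$. Call the output $f_2$, $\mathcal C_2$, $H_2$, $(\rho,\Phi_2)$, with parameters $r_2,\lambda_2$. Put $\ell=r_2/\lambda_2$. Assertion 1 holds, and
$$\rho=\sigma_1\big(1+\tfrac\varepsilon2f_1f_2\big)+O(\eta).$$
Together with (8) and Lemma 2(a), this gives (7). It also gives, with $\theta$ as above,
$$|\rho-1|\le(1-\theta)(\varepsilon+t)+\theta\varepsilon+O(\eta)\le\varepsilon+t+\tau.$$

By (8), $b\circ\Phi_1-b=O(\eta)$, so $D\Phi_2=D\Phi_1+O(\eta)$. Altogether we have the pointwise estimates
$$\omega(D\Phi_2)\le\omega(D\varphi)+O(\eta),\qquad|\Phi_2-\varphi|\le3\eta.\tag{9}$$
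Moreover $\rho=H^*\sigma_0$, where $H=H_1\circ H_2$ satisfies $|H-\mathrm{id}|\le2\eta$ and $DH=\mathrm{Id}+O(\varepsilon)$. In particular, $\rho\approx_3\sigma$.

**Step 3: restoring exact transitivity.** Given $x,y$, take $\varphi$ from the goodness of $\sigma$, and put $z=\Phi_2(x)$. Then $|z-y|\le3\eta$.

The scalar matrix $D\varphi(x)$ has determinant $\sigma(x)/\sigma(y)=1+O(\varepsilon)$. Since $\|D^2\varphi\|\le\eta$, estimate (9) gives
$$D\Phi_2=\mathrm{Id}+O(\varepsilon)\quad\text{on }B(x,4).\tag{10}$$

Define diffeomorphisms of $\mathbb R^d$ by
$$\Xi(u_1,u')=\Big(\int_{z_1}^{u_1}\sigma_0(s,u')\,ds,\ u'\Big),\qquad\Theta=\Xi\circ H-\Xi(H(z)).$$
Then $\det D\Theta=\rho$, $\Theta(z)=0$, and $D\Theta=\mathrm{Id}+O(\varepsilon)$ on $B(z,3)$. The matrix
$$Z=\big(\rho(x)/\rho(y)\big)^{1/d}\,D\Theta(y)\,D\Phi_2(x)^{-1}D\Theta(z)^{-1}$$
has determinant one and equals $\mathrm{Id}+O(\varepsilon)$. Also $\Theta(y)=O(\varepsilon)$.

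Every divergence-free affine vector field agrees on $B(0,\frac12)$ with a divergence-free field supported in $B(0,1)$, which can be chosen to depend linearly on it. To get this field, cut off a primitive of the associated closed $(d-1)$-form. Apply this to the field $u\mapsto(\log Z)u$ and to the constant field $\Theta(y)$, and run their time-one maps in that order. We obtain a volume-preserving diffeomorphism $\chi$, equal to the identity outside $B(0,1)$, with
$$\chi(0)=\Theta(y),\qquad D\chi(0)=Z,\qquad\|\chi-\mathrm{id}\|_{C^2}=O(\varepsilon).$$

Put $\varphi'=\Theta^{-1}\circ\chi\circ\Theta\circ\Phi_2$. This map preserves $\rho$, takes $x$ to $y$, and has scalar derivative at $x$. Since $\Theta^{-1}(B(0,1))\subset B(z,2)$, it equals $\Phi_2$ outside $B(x,4)$. There (9) gives $\omega(D\varphi')\le\frac1{10}+t+\tau$.

Inside $B(x,4)$, estimate (10) and the bounds on $\Theta$ and $\chi$ give $\omega(D\varphi')\le C\varepsilon$, with $C$ depending only on $d$. We fix $\varepsilon$ small enough for the constructions in this step and so that $C\varepsilon\le\frac1{10}$.

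Finally, FLC and Lemma 2(b) bound $\nabla\rho$, $D^2\Phi_2$, and $D^2\Theta$ on $B(z,3)$, independently of $t,\sigma,x,y$. This gives $M$. ∎

## 7. Proof of Theorem A

### Construction

Apply Proposition 3 with $\tau_k=2^{-k}\varepsilon$ for $k\ge1$. This gives $\delta_k$, $M_k$, $\mathcal C_1^k$, $\mathcal C_2^k$ and $\ell_k$. Put $\delta_0=1$, and choose $m_k\ge2$ with
$$M_k/m_k\le\delta_{k-1},\qquad m_k\ell_k\ge k.$$
Let $R_0=1$ and $R_k=m_kR_{k-1}$.

Fix $\alpha\subset\mathbb N$ and $n\in\mathbb N$. Start with $\sigma_n=1$, and for $k=n,\dots,1$ do the following:

- if $k\in\alpha$, let $\rho_k$ be the density obtained from $\sigma_k$ by Proposition 3 with $\tau=\tau_k$;
- if $k\notin\alpha$, let $\rho_k=\sigma_k$;
- in either case, set $\sigma_{k-1}=\rho_k(\cdot/m_k)$.

By downward induction, $\sigma_k$ is $(2^{-k}\varepsilon,\delta_k)$-good, so the construction is well defined. By (T3), the sets $\Lambda_{\alpha,n}=\Lambda(\sigma_0)$ are homogeneous, with a constant independent of $\alpha$ and $n$. Summing the displacements gives
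$$\Lambda_{\alpha,n}\approx_{CR_{k-1}}\rho_k(\cdot/R_k)\qquad(1\le k\le n).$$

Let $n\to\infty$ along a subsequence for which the sets $\Lambda_{\alpha,n}\subset\frac12\mathbb Z^d$ converge, and for which each of the $M_k$-Lipschitz functions $\rho_k$ converges locally uniformly. Call the limits $\Lambda_\alpha$ and $\rho_k^\alpha$. A diagonal argument shows that $\Lambda_\alpha$ is homogeneous. Also
$$\Lambda_\alpha\approx_{CR_{k-1}}\rho_k^\alpha(\cdot/R_k).\tag{11}$$
For $k\in\alpha$, the function $\rho_k^\alpha$ satisfies (7) with the data of index $k$. For $k\notin\alpha$, it is $1$-Lipschitz. Note that $\Lambda_\varnothing=\mathbb Z^d$.

### Distinguishing the classes

The next proof is a compactness version of the stretching argument of Burago and Kleiner [BK].

**Lemma 4.** *If $\alpha\setminus\alpha'$ is infinite, then $\Lambda_\alpha$ and $\Lambda_{\alpha'}$ are not equivalent.*

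*Proof.* Suppose that $F:\Lambda_\alpha\to\Lambda_{\alpha'}$ is an $L$-BL bijection. The *stretch* of a segment $[x,y]$ is $|\bar F(x)-\bar F(y)|/|x-y|$. Let $S\in[1/L,L]$ be the limit, as $t\to\infty$, of the supremum of the stretches of segments of length at least $t$. For every $\zeta>0$ there is a constant $C_\zeta$ such that
$$|\bar F(x)-\bar F(y)|\le(S+\zeta)|x-y|+C_\zeta\qquad\text{for all }x,y.\tag{12}$$

Call a sequence of segments $I_k$ *extremal* if the lengths tend to infinity and the stretches tend to $S$. We use three facts.

(i) If $t_k\to\infty$, there is an extremal sequence with lengths in $[t_k,2t_k]$. Subdivide long segments of nearly maximal stretch, and keep the most stretched piece.

(ii) Moving the endpoints by $o(|I_k|)$ preserves extremality.

(iii) Suppose that each segment $I_k$ of an extremal sequence contains $N_k$ non-overlapping subsegments of length $l_k\to\infty$, with $N_kl_k\ge c|I_k|$ for a fixed $c>0$. Then the most stretched of these subsegments form an extremal sequence. Indeed, if their stretch is $S_k$, applying (12) to the gaps gives
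$$(S-o(1))|I_k|\le S_kN_kl_k+(S+\zeta)(|I_k|-N_kl_k)+C_\zeta(N_k+1).$$
Since $N_k=o(|I_k|)$ and $\zeta$ is arbitrary, $S_k\to S$.

Let $k\to\infty$ in $\alpha\setminus\alpha'$. By (i), choose an extremal sequence with lengths in $[R_k/8,R_k/4]$. Apply (ii) and (iii) twice, using assertion 1 of Proposition 3. This gives an extremal sequence $R_kJ_k$ with $J_k\in\mathcal C_2^k$.

Put $s_k=\ell_kR_k$ and fix $T>0$. By (iii), there is an extremal sequence of subsegments of $R_kJ_k$ of length $2Ts_k$. Apply (T4) at their midpoints, with scales $s_k$.

We have $R_{k-1}/s_k\le1/k$, so (11) identifies the limit measures. In the source, (7) applies on rescaled balls of radius at least $1/(2\tau_k)$. After passing to a subsequence, the source measure is therefore
$$\mu=\Big(1+\frac\varepsilon2\cos(v\cdot x+\phi)\Big)dx,$$
where $v$ is the limiting unit direction of the segments and $\phi\in[0,2\pi]$. In the target, the rescaled densities are $\ell_k$-Lipschitz, and $\ell_k\to0$. So the target measure is $c\,dx$ with $c\in[\frac12,2]$.

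The limit map $G$ is $L$-BL and fixes $0$. It is $S$-Lipschitz by (12), and $|G(Tv)-G(-Tv)|=2TS$. Hence there is a unit vector $e$ such that $G(tv)=tSe$ for $|t|\le T$.

Now let $T\to\infty$, and take a subsequential limit of $G,v,e,\phi,c$. We obtain an $S$-Lipschitz homeomorphism $G$ with $G_*\mu=c\,dx$ and $G(tv)=tSe$ for all real $t$. Expanding $|G(x)-tSe|^2\le S^2|x-tv|^2$ and letting $t\to\pm\infty$ gives
$$G(x)\cdot e=S\,x\cdot v.$$
Thus $G(x+tv)-G(x)$ has component $tS$ along $e$, and its norm is at most $|t|S$. It therefore equals $tSe$.

So $G$ conjugates translation by $tv$ to a translation. Since $G_*\mu=c\,dx$, the measure $\mu$ is invariant under every translation in the direction $v$. This contradicts the formula for $\mu$. ∎

### Conclusion

Choose continuum many infinite sets $\alpha\subset\mathbb N$ with pairwise infinite symmetric differences. By Lemma 4, the sets $\Lambda_\alpha$ are pairwise non-equivalent, and none is equivalent to $\Lambda_\varnothing=\mathbb Z^d$.

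The closure of the $\mathbb Z^d$-orbit of $2\Lambda_\alpha$ in $\{0,1\}^{\mathbb Z^d}$ contains a minimal subshift. Any member $\Gamma_\alpha$ of that subshift is a repetitive Delone subset of $\mathbb Z^d$. By (1), it is equivalent to $\Lambda_\alpha$, and hence it is homogeneous and non-rectifiable. The sets $\Gamma_\alpha$ prove Theorem A. ∎

## 8. A minimal hull with continuum many classes

It remains to show that case 2 of Theorem B occurs. We use a block construction in the style of [CN].

Let $u=\rho_1^{\mathbb N}(\cdot/R_1)$. This is a Lipschitz function with values in $[\frac23,\frac43]$, and $u\approx_C\Lambda_{\mathbb N}$ by (11).

No BL homeomorphism $G$ pushes $u\,dx$ to a measure $c\,dx$. Otherwise $G(\Lambda_{\mathbb N})\approx_t c^{-1/d}\mathbb Z^d$ for some $t$. This is Hall's condition for a bijection of bounded displacement between the two sets, and it would make $\Lambda_{\mathbb N}$ rectifiable.

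We construct two cubical patterns $A_n,B_n$ in $\mathbb Z^d$, called *$n$-blocks*. They have a common side $a_n$, and their point densities are respectively below $\frac13$ and above $\frac23$. Start with $a_1=2$. Let $A_1$ contain one point, and let $B_1$ contain all $2^d$ points.

Given the $n$-blocks, put $s_n=n^2a_n$. Build a pattern $U_n$ on $[-ns_n,ns_n)^d$ as follows. Divide this cube into subcubes of side $na_n$. Fill each subcube with $n$-blocks so that its point density is within $1/n$ of the mean of $\frac12u(\cdot/s_n)$ over it.

Let $A_{n+1}$ and $B_{n+1}$ be cubes of the same size, tiled by $n$-blocks, each containing:

- a copy of $U_n$;
- every $2\times\dots\times2$ array of $n$-blocks;
- a cube of side $ns_n$ filled only with copies of $A_n$.

Fill the rest of $A_{n+1}$ with copies of $A_n$, and the rest of $B_{n+1}$ with copies of $B_n$. If the side is large enough, the density inequalities persist.

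By compactness there is a set $\Lambda\subset\mathbb Z^d$ that, for every $n$, is tiled by a grid of $n$-blocks. It is Delone. It is also repetitive: each patch lies in a $2\times\dots\times2$ array of $n$-blocks for large $n$, and so occurs in every $(n+1)$-block.

Suppose that $\Lambda$ is homogeneous. Choose uniformly BL bijections $F_n$ of $\Lambda$ that take a point nearest the centre of a copy of $U_n$ to a point nearest the centre of a cube of side $ns_n$ filled with copies of $A_n$. Apply (T4) at these points, with scales $s_n$. The source measures converge to $\frac12u\,dx$. Along a subsequence, the target measures converge to a positive multiple of Lebesgue measure. This contradicts the property of $u$ proved above.

Hence $\Lambda$ is not homogeneous, and its hull satisfies case 2. This completes the proof of Theorem B. The Corollary follows from Theorems A and B. ∎
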